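\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{figure}{section}
\newcommand{\GS}{\mathcal{G}_{S}}
\newcommand{\Z}{\mathbb{Z}}

\title[Completeness of the Reidemeister graph]{A short proof that the Reidemeister graph is a complete knot invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barbensi and Celoria that the $S^2$-Reidemeister graph determines a knot up to mirroring. The argument treats all knots at once, and it uses only which diagrams are adjacent, not the multiplicities of the edges.
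\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Reidemeister's theorem says that a certain graph is connected: its vertices are the diagrams of a knot $K$ on the $2$-sphere, and its edges are the Reidemeister moves. This is the \emph{$S^2$-Reidemeister graph} $\GS(K)$. Barbensi and Celoria \cite{BC} proved that it determines $K$ up to mirroring, even after all labels are removed from its vertices and edges.

Their proof works by counting moves. It classifies the triangles in the graph and computes how the valence changes along an edge. It then recovers a projection from valences and multi-edges, using diagrams whose faces have widely spaced sizes. Such counts are delicate, because different moves can produce the same diagram, and periodic knots and the unknot need separate arguments.

Our aim is to remove almost all of the counting. We mark a diagram with curls and ask whether a move of a given kind \emph{exists}. For instance, two curls protrude into the same face exactly when a single $\Omega_2$ move can destroy both of their monogons. The answer to such a question is not affected when different moves have the same result.

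Several ideas come from \cite{BC}: recognising $\Omega_1$ moves and monogons through triangles, reading the crossing number from the $8\,cr(D)$ curls of an asymmetric diagram $D$, breaking symmetries by extra moves, and probing faces with curls. No result of \cite{BC} is assumed. As in that paper, $\Omega_3$ moves are excluded from triangles by diagram invariants. We use the parity of the cross chord number of Ito, Takimura and Taniyama \cite{ITT}, and an elementary mod $2$ substitute for Arnold's strangeness \cite{arnold}. A related complex of diagrams was studied earlier by Miyazawa \cite{miyazawa}. More recently, Ozawa \cite{ozawa} has applied the theorem to ropelength, and Barbensi, Celoria, Marshall and Thompson \cite{BCMT} have proved an analogue for grid diagrams.

In Section \ref{sec:graph} we fix notation and show that crossing-increasing $\Omega_2$ moves bring any diagram to a standard form. In Section \ref{sec:local} we deduce that graph isomorphisms preserve crossing numbers. In Section \ref{sec:complete} we reconstruct standard diagrams from the graph, which gives the theorem.

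\begin{thm}\label{thm:main}
For any two knots $K$ and $K'$, the graphs $\GS(K)$ and $\GS(K')$ are isomorphic if and only if $K'=K$ or $K'=\overline{K}$. The same holds for the underlying simple graphs.
\end{thm}

The first sentence is \cite[Theorem 1.1]{BC}. The second is a slight strengthening, since the original proof makes use of multi-edges. We also recover the fact that a finite ball in the graph suffices to determine the knot (Corollary \ref{cor:ball}).

\section{The graph}\label{sec:graph}

Knots are tame and unoriented, and $\overline{K}$ is the mirror image of $K$. Diagrams lie on $S^2$ and are considered up to isotopy, or equivalently up to orientation-preserving homeomorphism of $S^2$. We write $cr(D)$ for the number of crossings of $D$.

\begin{defi}
The graph $\GS(K)$ has the diagrams of $K$ as vertices, and an edge for each Reidemeister move $\Omega_1$, $\Omega_2$ or $\Omega_3$ between them. All versions of the three moves are allowed.
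\end{defi}

Switching all crossings is an isomorphism $\GS(K)\to\GS(\overline{K})$, which proves one direction of Theorem \ref{thm:main}. For the other direction it is enough to treat the underlying simple graphs, so \emph{from now on we forget multiplicities}. We write $\Omega_i^+$ and $\Omega_i^-$ for moves that add and remove crossings. The three moves change $cr$ by $\pm1$, $\pm2$ and $0$, so the type of an edge is determined by the crossing numbers of its ends.

A diagram with $n\ge1$ crossings has $2n$ \emph{arcs}, the edges of its projection. It has $n+2$ \emph{faces}, which are discs and admit a checkerboard colouring. In particular, the two faces along an arc are distinct. A \emph{side} is an arc together with one of these two faces. The sides of a face are cyclically ordered, with a corner between consecutive sides. Faces with one, two and three corners are \emph{monogons}, \emph{bigons} and \emph{trigons}. The arc bounding a monogon is its \emph{loop}. A bigon is \emph{removable} if an $\Omega_2^-$ move applies to it.

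A \emph{symmetry} of $D$ is a permutation of its sides induced by an orientation-preserving homeomorphism of $S^2$ that takes $D$ to itself. A symmetry that fixes a side also fixes the next side of the same face and the other side of the same arc, so it is trivial.

An $\Omega_1^+$ move is specified by a \emph{curl} $c$. This consists of a side $(e,F)$ and the choice of a positive or negative crossing, and the new loop protrudes from $e$ into $F$. There are $8n$ curls if $n\geq 1$, and four if $n=0$. The resulting diagram $D_c$ has one new monogon, the two faces along $e$ gain corners, and the other faces are unchanged. Conversely, any monogon can be erased by an $\Omega_1^-$ move.

Add a second curl on the loop of $c$, again protruding into $F$, with its crossing chosen so that the first monogon becomes a removable bigon. The result $D^c$ is $D$ with a \emph{tentacle} (Figure \ref{fig:curl}). The diagrams $D$, $D_c$ and $D^c$ are pairwise adjacent.

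\begin{figure}[ht]
\begin{tikzpicture}[thick, over/.style={preaction={draw,white,line width=5pt}}]
\draw (-1,0)--(1,0);
\node at (0,0.7) {$F$};
\node at (0,-0.4) {$D$};
\begin{scope}[xshift=3.2cm]
\draw (1,0) .. controls (0.2,0) and (-0.3,0.4) .. (-0.3,0.7) .. controls (-0.3,0.9) and (-0.15,1) .. (0,1);
\draw[over] (-1,0) .. controls (-0.2,0) and (0.3,0.4) .. (0.3,0.7) .. controls (0.3,0.9) and (0.15,1) .. (0,1);
\node at (0,-0.4) {$D_c$};
\end{scope}
\begin{scope}[xshift=6.4cm]
\draw (1,0) .. controls (0.2,0) and (-0.3,0.4) .. (-0.3,0.7) .. controls (-0.3,1) and (0.3,1.1) .. (0.3,1.4) .. controls (0.3,1.6) and (0.15,1.7) .. (0,1.7);
\draw[over] (-1,0) .. controls (-0.2,0) and (0.3,0.4) .. (0.3,0.7) .. controls (0.3,1) and (-0.3,1.1) .. (-0.3,1.4) .. controls (-0.3,1.6) and (-0.15,1.7) .. (0,1.7);
\node at (0,-0.4) {$D^c$};
\end{scope}
\end{tikzpicture}
\caption{A curl and a tentacle protruding into the face $F$.}
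\label{fig:curl}
\end{figure}

An $\Omega_2^+$ move pushes one strand over another along a \emph{chord}, that is, a path across a face $F$. It cuts $F$ into two faces and creates a bigon. The face beyond each end of the chord gains two corners for that end, and the other faces are unchanged. If the chord joins a side to itself, the result is some $D^c$. If it joins two different sides, no monogon is created. This has the following consequence.

\begin{rmk}\label{rmk:kill}
An $\Omega_2^+$ move lowers the number of monogons by at most two. It lowers it by exactly two if and only if its chord joins the loops of two different monogons, through a face into which both protrude.
\end{rmk}

The \emph{Tait graph} $\Gamma\subset S^2$ of a checkerboard-coloured diagram has a vertex in each black face and an edge through each crossing. An edge has \emph{sign} $+$ if the overstrand, turned anticlockwise onto the understrand, sweeps the black corners, and sign $-$ otherwise. The graph $\Gamma$ is connected, its complementary regions correspond to the white faces, and with its signs it determines the diagram. An arc runs from an overpass to an underpass exactly when the crossings at its ends have equal signs. Hence, for black faces whose corners are at distinct crossings:
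\begin{itemize}
\item a bigon is removable if and only if its two signs differ;
\item a trigon admits an $\Omega_3$ move if and only if its three signs are not all equal.
\end{itemize}

\begin{defi}
A diagram is \emph{rigid} if it has at least one crossing, no monogon and no non-trivial symmetry. It is \emph{standard} if it is rigid, admits no $\Omega_3$ move, and has a Tait graph without loops or multiple edges in which every vertex has degree $2$ or $3$.
\end{defi}

\begin{lemma}\label{lem:standard}
Every diagram can be made standard by $\Omega_2^+$ moves alone.
\end{lemma}

\begin{proof}
First add a tentacle, so that there is a monogon. The face outside a monogon has at least two corners, so it has a side other than the loop. An $\Omega_2^+$ move along a chord from the loop to that side turns the monogon into a trigon and creates no monogon. Repeat this until no monogon is left, and choose the colouring in which the last trigon obtained is black.

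Now use chords that join different sides of a black face. Such a move splits a vertex of $\Gamma$ into two vertices, which share out the edge-ends at the old vertex in any two non-empty cyclic intervals. The two vertices are joined by a path of two edges with opposite signs, in whichever order we choose. If one interval is a single edge-end, the move just inserts this pair of edges there.

Split each vertex of degree $k\ge4$ into vertices of degrees $3$ and $k-1$, until all degrees are $2$ or $3$. Then insert a pair at both ends of every edge, so that an edge of sign $\varepsilon$ becomes a path with signs $+,-,\varepsilon,-,+$. Now $\Gamma$ has no loops or multiple edges, all edges at trivalent vertices are positive, and every white face has at least five corners. So no $\Omega_3$ move applies.

The trivalent vertices cut $\Gamma$ into paths, possibly closed, each with signs $+,-,\dots,-,+$. Choose one of them, and insert pairs $+,-$ after its first edge until it is strictly the longest. It now reads $+,+,\dots,-,+$, and the properties obtained above still hold. A symmetry preserves the colouring, because white faces have more corners than black ones, and so it acts on the signed graph $\Gamma$. It takes the longest path to itself and cannot reverse it. It therefore fixes a corner, hence a side, and is trivial.
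\end{proof}

\section{Local properties}\label{sec:local}

A \emph{triangle} in $\GS(K)$ is a set of three distinct, pairwise adjacent vertices.

\begin{lemma}\label{lem:parity}
An $\Omega_3$ move always leads to a different vertex. The crossing numbers of the vertices of a triangle are three consecutive integers.
\end{lemma}

\begin{proof}
Let $\alpha(D)\in\Z/2$ count the pairs of crossings $\{x,y\}$ met in the order $x,y,x,y$ along the knot. The crossing of a monogon belongs to no such pair, and an $\Omega_3$ move changes the status of exactly three pairs. So $\Omega_1$ preserves $\alpha$ and $\Omega_3$ changes it. This proves the first claim.

Next, put a point $\infty$ in a face of $D$ and colour that face white. Let $n=cr(D)$, let $b$ be the number of black faces, and let $r$ be the rotation number of the projection in the plane $S^2\setminus\{\infty\}$. Recall from \cite{whitney} that $r$ is invariant under regular homotopy and that $r\equiv n+1 \pmod 2$. Define $\beta(D)\in\Z/2$ to be $b$ if $n$ is even, and $b+r/2$ if $n$ is odd. Reversing the knot changes only the sign of $r$. Moving $\infty$ across an arc replaces $b$ by $n+2-b$ and $r$ by $r\pm2$. So $\beta$ depends on neither choice. An $\Omega_2$ or $\Omega_3$ move performed away from $\infty$ preserves $r$. The former adds or removes two faces of the same colour, and the latter replaces a trigon by one of the other colour. So $\Omega_2$ preserves $\beta$ and $\Omega_3$ changes it.

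Suppose that two vertices of a triangle have the same crossing number. They differ by an $\Omega_3$ move, and the other two edges have a common type $\Omega_i$. Going once around the triangle then changes $\alpha$ if $i=1$ or $3$, and changes $\beta$ if $i=2$, which is absurd. The three crossing numbers are thus distinct, and they differ by at most two.
\end{proof}

Write $D\le Y$ if $Y$ can be obtained from $D$ by $\Omega_1^+$ moves. In that case $Y$ is $D$ with a \emph{pattern} inserted in each arc: a possibly empty row of curls, whose loops may carry further curls, and so on.

\begin{lemma}\label{lem:patterns}
Let $D$ be rigid and $D\le Y$. Then the vertex $Y$ determines the pattern on each arc of $D$. A sequence of $\Omega_1^-$ moves starting at $Y$ can only erase added curls, each after those that it carries.
\end{lemma}

\begin{proof}
The diagram $D$ has no monogon, and $\Omega_1^+$ moves only enlarge existing faces. So the monogons of $Y$ are exactly those of the added curls that carry no others. The second claim follows by induction. It shows that the added crossings are precisely those which can be erased by successive $\Omega_1^-$ moves. A homeomorphism identifying two diagrams obtained from $D$ in this way must therefore match their added crossings, and so induces a symmetry of $D$. This symmetry is trivial, so the patterns agree arc by arc.
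\end{proof}

\begin{prop}\label{prop:triangles}
A rigid diagram $D$ lies in exactly $8\,cr(D)$ triangles, namely the triangles $\{D,D_c,D^c\}$, and no two of them share an edge. A diagram with a monogon lies in two triangles that share an edge.
\end{prop}

\begin{proof}
Order the vertices of a triangle by crossing number. By Lemma \ref{lem:parity}, the middle and top vertices admit $\Omega_1^-$ moves, so they have monogons. A rigid $D$ is thus the bottom vertex of any triangle containing it, and the middle vertex is some $D_c$. The top vertex is an $\Omega_2^+$ neighbour of $D$ with a monogon, so it is some $D^d$. Since $D_c\le D^d$, Lemma \ref{lem:patterns} gives $c=d$. The same lemma shows that the diagrams $D_c$ and $D^c$ are all distinct.

If $D$ has a monogon, then $D=C_c$ for some diagram $C$, and $C^c=D_d$ for some curl $d$ on $D$. The triangles $\{C,D,C^c\}$ and $\{D,D_d,D^d\}$ are distinct and share an edge.
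\end{proof}

\begin{thm}\label{thm:cr}
Every isomorphism $\phi\colon\GS(K)\to\GS(K')$ preserves crossing numbers.
\end{thm}

\begin{proof}
Let $D$ be a vertex. By Lemma \ref{lem:standard}, some number $k$ of $\Omega_2^+$ moves take $D$ to a rigid diagram $E$, and $cr(E)=cr(D)+2k$. By Proposition \ref{prop:triangles}, the vertex $\phi(E)$ lies in exactly $8\,cr(E)$ triangles, no two of which share an edge. Hence it has no monogon, and it is the bottom vertex of each of these triangles. Their middle vertices are $8\,cr(E)\geq 8$ distinct $\Omega_1^+$ neighbours of $\phi(E)$, so $cr(\phi(E))\ge cr(E)$. Since $\phi(D)$ is within $k$ moves of $\phi(E)$,
\[
cr(\phi(D))\ \ge\ cr(\phi(E))-2k\ \ge\ cr(E)-2k\ =\ cr(D).
\]
The same argument for $\phi^{-1}$ gives the reverse inequality.
\end{proof}

\section{Completeness of the \texorpdfstring{$S^2$}{S2}-graph invariant}\label{sec:complete}

Fix an isomorphism $\phi\colon\GS(K)\to\GS(K')$. By Theorem \ref{thm:cr} it preserves the type and direction of every move. It therefore preserves the order $\le$, and also the absence of monogons, which means having no $\Omega_1^-$ neighbour.

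\begin{prop}\label{prop:probe}
If $D$ is rigid, then so is $D'=\phi(D)$. Moreover, there is a bijection from the sides of $D$ to the sides of $D'$ that respects:
\begin{itemize}
\item[(a)] the partition of the sides into arcs;
\item[(b)] the partition of the sides into faces;
\item[(c)] the cyclic order around each face, up to reversal;
\item[(d)] which bigons are removable.
\end{itemize}
\end{prop}

\begin{proof}
Like $D$, the diagram $D'$ has no monogon and has $8\,cr(D')$ distinct $\Omega_1^+$ neighbours. A non-trivial symmetry would make two curls give the same neighbour, so $D'$ is rigid. Hence there is a bijection $c\mapsto c'$ of curls with $\phi(D_c)=D'_{c'}$. By Proposition \ref{prop:triangles}, also $\phi(D^c)=(D')^{c'}$. We now express (a)--(d) by tests in the graph. The tests are valid for every rigid diagram, so they apply to both $D$ and $D'$.

\smallskip
(a) Let $c\ne d$ be curls. By Lemma \ref{lem:patterns}, the common $\Omega_1^+$ neighbours of $D_c$ and $D_d$ are obtained by adding both curls to $D$. There is one such neighbour if $c$ and $d$ lie on different arcs. There are two, one for each order, if they lie on the same arc.

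\smallskip
(b) Any such common neighbour has exactly two monogons. By Remark \ref{rmk:kill}, it has an $\Omega_2^+$ neighbour without monogons if and only if $c$ and $d$ protrude into the same face.

\smallskip
Two curls belong to the same side exactly when they have the same arc and the same face. So $c\mapsto c'$ induces a bijection of sides satisfying (a) and (b).

For the remaining tests, choose curls on distinct arcs, and let $Y$ be obtained by inserting, for each of them, either the curl or its tentacle. By Lemma \ref{lem:patterns}, $Y$ is the only vertex with its crossing number that lies above each of the chosen diagrams $D_c$ or $D^c$ in the order $\le$. Hence $\phi(Y)$ is obtained from $D'$ by the corresponding insertions.

\smallskip
(c) Two sides of a face are consecutive exactly when they separate no two of its other sides, so it suffices to detect separation. Let $s_1,\dots,s_4$ be distinct sides of a face $F$; they lie on distinct arcs. Form $Y$ with tentacles on $s_1,s_2$ and single curls on $s_3,s_4$, all protruding into $F$. We claim that $s_1,s_2$ do not separate $s_3$ from $s_4$ if and only if $Y$ has an $\Omega_2^+$ neighbour $Z$ such that
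\begin{itemize}
\item[(i)] some $\Omega_2^+$ move on $Z$ leaves no monogon, and
\item[(ii)] some sequence of two $\Omega_1^-$ moves on $Z$ leaves no monogon.
\end{itemize}
Indeed, $Y$ has four monogons. By Remark \ref{rmk:kill}, (i) holds exactly when the chord producing $Z$ joins two of the four loops and leaves the other two in the same part of $F$. Consider a chord joining two of the loops. If they are the tips of the tentacles, then (ii) holds, by erasing the two single curls. Otherwise the two untouched patterns contain at least three curls in total, so a monogon survives any two $\Omega_1^-$ moves, and (ii) fails. Thus $Z$ exists if and only if a chord between the tips of the tentacles leaves $s_3$ and $s_4$ in the same part of $F$. This is the claim.

\smallskip
(d) Let $B$ be a bigon, and form $Y$ with one curl on each arc other than the two arcs of $B$. Every other face of $D$ has a side on a curled arc; otherwise it would be a second bigon on the same two arcs, and these arcs would form the whole diagram, which would then have a monogon. So every other face of $D$ has at least three corners in $Y$, and $B$ is the only bigon of $Y$. Hence $B$ is removable if and only if $Y$ has an $\Omega_2^-$ neighbour.
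\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be a standard diagram of $K$, with Tait graph $\Gamma$ as in the definition, and let $D'=\phi(D)$. Identify the faces of $D$ and $D'$ by Proposition \ref{prop:probe}. By (a), the colouring of $D$ becomes a checkerboard colouring of $D'$. Let $\Gamma'$ be its Tait graph.

For each white face, list in cyclic order the black faces beyond its sides. These lists are the boundary walks of the regions of the Tait graph, and by (a)--(c) they are the same for $\Gamma$ and $\Gamma'$, up to reversal. Each edge of a Tait graph accounts for exactly two consecutive pairs in the lists. So $\Gamma'$ has the same edges as $\Gamma$, and in particular has no loops or multiple edges. Both embedded graphs can therefore be rebuilt in the same way: take a polygon for each list, label its vertices by the list, and glue the pairs of edges with the same labels, matching the labels. This gives a homeomorphism $h$ of $S^2$ taking $\Gamma$ to $\Gamma'$, and each vertex to the corresponding vertex.

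It remains to compare signs. At a vertex of degree $2$, the signs differ in $\Gamma$ if and only if they differ in $\Gamma'$, by (d). Since $D$ admits no $\Omega_3$ move, it has no neighbour with the same crossing number, and so neither has $D'$. By Lemma \ref{lem:parity}, $D'$ admits no $\Omega_3$ move. Hence at a vertex of degree $3$ the three signs are equal, both in $\Gamma$ and in $\Gamma'$. As $\Gamma$ is connected, $h$ either preserves all signs or reverses all signs.

Thus $D'$ is obtained from $D$ by a homeomorphism of $S^2$, possibly followed by switching all crossings. Each of these operations preserves or mirrors the knot, so $K'=K$ or $K'=\overline{K}$.
\end{proof}

A compactness argument gives the characterising balls of \cite[Corollary 5.4]{BC}, now without multiplicities but with no bound on the radius. Balls are taken as induced subgraphs.

\begin{cor}\label{cor:ball}
For each vertex $D$ of $\GS(K)$ there is an $R$ with the following property. If the ball of radius $R$ about $D$ is isomorphic, centre to centre, to the ball of radius $R$ about a vertex $D'$ of some $\GS(K')$, then $K'=K$ or $K'=\overline{K}$.
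\end{cor}

\begin{proof}
At the cost of enlarging $R$, we may replace $D$ by a rigid diagram. Suppose that the balls of radius $2$ are isomorphic. Then $D'$ has no monogon, by Proposition \ref{prop:triangles}. If $D'$ has $m\ge1$ crossings, add to it a fixed positive curl, and a negative curl on another arc. A homeomorphism between two such diagrams induces a symmetry of $D'$ that fixes the side of the positive curl, and so is trivial. This gives $2(2m-1)\geq m$ distinct vertices within distance $2$ of $D'$. So $m$ is bounded in terms of $D$, and only finitely many $D'$ can occur.

The graphs are locally finite, and they are connected by Reidemeister's theorem. If the balls about $D$ and $D'$ are isomorphic for every radius, then K\H{o}nig's lemma gives an isomorphism of the whole graphs, and Theorem \ref{thm:main} applies. Choose $R\geq 2$ large enough to exclude each of the finitely many other $D'$.
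\end{proof}

The proof of Theorem \ref{thm:main} identifies the image of each standard diagram separately, which suggests the following.

\begin{ques}
Is every isomorphism between the simple graphs underlying $\GS(K)$ and $\GS(K')$ induced by a single homeomorphism of $S^2$, possibly followed by switching all crossings?
\end{ques}

\end{document}
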